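# Logarithmically many windows suffice for sorted coorbit embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a group $G$ of order $N$ act orthogonally on $V=\mathbb R^d$. Balan and Tsoukanis proved that the sorted coorbits of $2d-\dim V^G$ generic windows separate all orbits. We prove a bound that contains theirs and can be exponentially smaller. For example, $\lceil 2\log_2(2N)\rceil$ generic windows separate all signals on a finite abelian group up to translation, where their bound is $2N-1$. For signals with $m$ channels, $\lceil (m+1)\log_2(2N)\rceil$ windows suffice, and for infinitely many groups no choice of $(m-\frac12)\log_2(2N)$ windows does. We also treat truncated coorbits. Finally, for every finite group, we determine the exact number of generic windows needed when one entry of each coorbit is kept, and the exact number of generic max filters.

## 1. Introduction

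Let $V$ be a Euclidean space of dimension $d\ge2$ and let $G\le O(V)$ have order $N$. For $K\subseteq G$, let $V^K$ be the space of vectors fixed by $K$, and put $d_G=\dim V^G$.

The *coorbit* of $x\in V$ for a *window* $w\in V$ is the list $(\langle w,gx\rangle)_{g\in G}$. Let $\Phi_{w,j}(x)$ be its $j$-th largest entry. For $\mathbf w=(w_1,\dots,w_p)$ and sets $S_1,\dots,S_p\subseteq\{1,\dots,N\}$, put
$$\Phi_{\mathbf w,S}(x)=\big(\Phi_{w_i,j}(x)\big)_{1\le i\le p,\ j\in S_i}.$$
This map *separates orbits* if $\Phi_{\mathbf w,S}(x)=\Phi_{\mathbf w,S}(y)$ implies $y\in Gx$. "Generic" means outside a proper real algebraic subset. We study two thresholds.

* $p_n$ is the least $p$ such that, for generic $\mathbf w\in V^p$, the map $\Phi_{\mathbf w,S}$ separates orbits for every $S$ with all $|S_i|\ge n$. Thus $p_N$ concerns full sorted coorbits.
* $p_{\max}$ is the least $p$ such that generic $\mathbf w\in V^p$ separate orbits when all $S_i=\{1\}$. These maps are the *max filter banks*.

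### Previous results

Cahill, Iverson, Mixon and Packer [6] proved $p_{\max}\le 2d$. The main theorem of Balan and Tsoukanis [3, Theorem 2.4] is
$$p_n\le p_1\le 2d-d_G. \tag{1}$$
Mixon and Qaddura [14] proved $p_{\max}\le\chi(G)(d-1)+1$, where the positive integer $\chi(G)$ is their Voronoi characteristic. They note that $2d$ is not optimal for $\{\pm I\}$ or for reflection groups, and they leave further refinements open.

For $n>1$, [3, Theorem 2.6] gives the implicit sufficient condition
$$p>\max_{1\le q\le n}\frac{\rho_n(q)-d_G-1}{q}.$$
Here $\rho_n(q)$ is the largest dimension of a set $\{(x,y):\operatorname{rank}(g_jx-h_jy)_{j\le n}=q\}$, with the $g_j$ distinct and the $h_j$ distinct. If $d_G\ge1$, the pairs with $0\ne x-y\in V^G$ show that $\rho_n(1)\ge d+d_G$. So whenever $d_G\geq 1$, as for every permutation action, all these results require at least $d$ windows, even for full coorbits.

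For arbitrary $N$-point multisets in $\mathbb R^d$, $O(d\log N\log\log N)$ generic sorted projections suffice. This is due to Matoušek, Přívětivý and Škovroň [13] for $d=2$, and in general to Lester and Sørensen [12], who build on work of Hair and Sahai. Applied to orbits, it does not improve (1).

### New results

Write
$$V\cong V^G\oplus\bigoplus_\pi V_\pi^{\,m_\pi},$$
where the $V_\pi$ are the distinct nontrivial real irreducible representations occurring in $V$. Let $D_\pi=\operatorname{End}_G(V_\pi)\in\{\mathbb R,\mathbb C,\mathbb H\}$, $e_\pi=\dim_{\mathbb R}D_\pi$ and $a_\pi=\dim_{D_\pi}V_\pi$. Define
$$\Lambda_n=\frac Nn\log_2(4n)-1,\qquad\text{so that}\qquad \Lambda_N=\log_2(2N).$$
For real $t\ge0$ define
$$B(t)=(d_G-t)_++\sum_\pi e_\pi\max_{\substack{u\in\mathbb Z\\ 0\le u\le\min(m_\pi,2a_\pi)}}u\big((2-t)a_\pi+m_\pi-u\big).$$

**Theorem 1.** *For every $1\le n\le N$ and every $t\ge0$,*
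$$p_n\le\big\lceil t\Lambda_n+B(t)\big\rceil .$$
*In particular, if $G\neq\{I\}$ and $\kappa=2+\max_\pi (m_\pi-1)/a_\pi$, then*
$$p_N\le\big\lceil \kappa\log_2(2N)+(d_G-\kappa)_+\big\rceil .$$

At $t=0$ the maximum in $B$ equals $2a_\pi m_\pi$, so $B(0)=2d-d_G$. Thus (1) is the case $t=0$. For $t\ge\kappa$ every maximum is zero, which gives the second statement.

**Corollary.**

1. *If $V$ is a subrepresentation of $\mathbb R[G]^m$, then $p_n\le\lceil(m+2)\Lambda_n\rceil$. If $G$ is also abelian, then $p_n\le\lceil(m+1)\Lambda_n\rceil$.*
2. *For an abelian group acting on $\mathbb R[G]$ by translation, $p_N\le\lceil2\log_2(2N)\rceil$.*
3. *For weighted graphs on $v\ge4$ vertices up to relabelling, $p_N\le\lceil2\log_2(2\cdot v!)\rceil=O(v\log v)$. Here (1) gives $v(v-1)-1$.*

*Proof.* The multiplicity of $V_\pi$ in $\mathbb R[G]$ is $a_\pi$, and $a_\pi=1$ for abelian $G$. So in part 1 we have $B(m+2)=0$, and $B(m+1)=0$ in the abelian case. Part 2 is the case $m=1$. The representation in part 3 is multiplicity-free, so $B(2)=0$. ∎

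For $1024\times1024$ periodic images, 42 windows suffice, while (1) asks for 2,097,151.

Every orbit-separating $\Phi_{\mathbf w,S}$ is bi-Lipschitz on $V/G$, and remains so after a generic linear map to $\mathbb R^{2d-d_G}$ [4, Theorems 1.4 and 1.6]. For cyclic shifts on $\mathbb R^N$, a sorted coorbit costs one fast convolution and one sort. So part 2 gives a bi-Lipschitz embedding $\Phi_{\mathbf w,S}$ computable in $O(N\log^2N)$ operations, compared with $O(N^2\log N)$ from (1).

The next theorem shows that the logarithm, the dependence on $n$ and the leading constant are all necessary in general.

**Theorem 2.** *Let $r\ge2$, and let $G_r=\{k\in(\mathbb Z/4)^r:\sum_j k_j\text{ is even}\}$, a group of order $n=2^{2r-1}$. Let $G\supseteq G_r$ be an abelian group of order $N$, and let $V=\mathbb R[G]^m$. Then*
$$\Big(\frac{mN}{n}-\frac12\Big)\log_2(2n)<p_n\le\lceil(m+1)\Lambda_n\rceil .$$
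*For $G=G_r$ this reads*
$$(m-\tfrac12)\log_2(2N)<p_N\le(m+1)\log_2(2N),$$
*and the lower bound then applies to every choice of windows, generic or not.*

The two bounds always agree up to an absolute constant factor, and their ratio tends to $1$ as $m,n\to\infty$.

For one entry per coorbit we find the exact answer. A *reflection* is an orthogonal map whose fixed space is a hyperplane. Let $R$ be the subgroup generated by the reflections in $G$. Let $C$ be an open chamber of $R$, with $C=V$ if $R$ is trivial, and let $H=\{g\in G:gC=C\}$.

**Theorem 3.**

**(a)** *We have $p_1=2d-d_G$, with three exceptions in which $p_1=2d-d_G-1$. These are $G=\{\pm I\}$, $G=\{I,s\}$ and, when $d=2$, $G=\{\pm I,\pm s\}$, where $s$ is a reflection.*

**(b)** *We have $p_{\max}=2d-\dim V^H$, unless $G=\{\pm I\}$ or $G$ is a nontrivial group of rotations of the plane. In those cases $p_{\max}=2d-1$.*

In particular, $p_1=4$ for planar rotation groups of order at least 3. This answers the question left open in [3, Remark 4.5] in the negative.

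Theorem 2 is a worst-case statement. We do not claim that Theorem 1 is sharp for each individual representation.

### Method and credits

If two orbits are not separated, each window gives a matching between them whose edges are orthogonal to that window, as in [13]. We show that generic windows force these edges to have small rank in every *invariant* subspace, and that this bounds the number of edges.

Passing from genericity to sparsity in subspaces, and then to an edge bound, follows the strategy of Alon, Bucić and Sauermann [1] for unit distances. Lemma 4 refines the dimension count of [2, 3]. Lemma 5 adapts the critical-subspace induction used for Brascamp–Lieb inequalities [5], and Lemma 6 uses a Harder–Narasimhan filtration. Lemma 7 is a truncated form of the isoperimetric argument for two-query locally decodable codes [8, 9]. Dvir [7] applied such code bounds to a different question about representations. Theorem 2 adapts the parity construction of discrete tomography (see [10, 13]).

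## 2. A rank bound for generic windows

We use standard facts about semialgebraic dimension. Projections do not increase dimension. A set that maps to a base of dimension $a$ with fibres of dimension at most $b$ has dimension at most $a+b$. A semialgebraic set has the same dimension as its Zariski closure.

**Lemma 4.** *Generic $\mathbf w\in V^p$ have the following property. Let $x,y\in V$ and let $U$ be an invariant subspace. Let $L_1,\dots,L_p\subseteq U$ be subspaces, not all zero, each spanned by vectors of the form $gx-hy$ with $g,h\in G$. If $w_i\perp L_i$ for all $i$, then for all $t\ge0$,*
$$\sum_i\dim L_i\le t\dim U+B(t)-1 .$$

*Proof.* By Wedderburn's theorem, $V_\pi^{m_\pi}$ can be identified with the $a_\pi\times m_\pi$ matrices over $D_\pi$, with $\mathbb R[G]$ acting through all left multiplications by $a_\pi\times a_\pi$ matrices.

Assign a *type* $u$ to each pair $(x,y)$ with $y\perp V^G$, as follows. Let $u_\pi$ be the rank of the $2a_\pi\times m_\pi$ matrix obtained by stacking the $\pi$-components of $x$ and $y$. Let $u_0=0$ if $x\perp V^G$, and $u_0=1$ otherwise.

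The $a\times b$ matrices of rank $k$ over $D_\pi$ form a set of real dimension $e_\pi k(a+b-k)$. So the pairs of type $u$ form a semialgebraic cone of dimension
$$\delta(u)=u_0d_G+\sum_\pi e_\pi u_\pi(2a_\pi+m_\pi-u_\pi).$$

Suppose an invariant subspace $U$ contains both vectors of a pair of type $u$. Then $U$ contains their isotypic components. In the $\pi$-component it therefore contains every matrix whose rows lie in the left row space of the stacked matrix. Hence $\dim U\ge u_0+\sum_\pi e_\pi a_\pi u_\pi$, and the definition of $B$ gives
$$\delta(u)\le t\dim U+B(t). \tag{2}$$

Now fix a type $u$, sets $A_1,\dots,A_p\subseteq G\times G$, and integers $0\le q_i\le d$ with $\sum q_i\ge\delta(u)$. Consider the triples $(x,y,\mathbf w)$ such that:

* $(x,y)$ has type $u$ and norm one;
* for each $i$, the space $\operatorname{span}\{gx-hy:(g,h)\in A_i\}$ has dimension $q_i$ and is orthogonal to $w_i$.

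These triples form a semialgebraic set of dimension at most
$$\delta(u)-1+\sum_i(d-q_i)<pd.$$
Its projection to $V^p$ therefore lies in a proper algebraic subset. There are finitely many choices of $u,A_i,q_i$. Take $\mathbf w$ outside all these subsets.

Let $x,y,U,L_i$ be as in the statement. Replace $x,y$ by their orthogonal projections to $U$. This projection commutes with $G$, so each vector $gx-hy$ that lies in $U$ is unchanged. Next subtract the $V^G$-component of $y$ from both $x$ and $y$. This keeps them in $U$ and changes no vector $gx-hy$. The resulting pair is nonzero because some $L_i\neq0$. Rescale it to norm one, and let $u$ be its type. By the choice of $\mathbf w$, we have $\sum\dim L_i\le\delta(u)-1$. Now apply (2). ∎

## 3. Counting vectors along flags

Let $(E_j)_{j\in J}$ be a finite family of multisets of nonzero vectors in $V$, each of size at most $n$. All counts include multiplicity. For subspaces $A\subseteq A'$ define
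$$\nu(A,A')=\max\sum_{s=1}^{\ell}\big|E_{j_s}\cap(F_s\setminus F_{s-1})\big| .$$
The maximum is over all flags $A=F_0\subset\dots\subset F_\ell=A'$ with $\dim (F_s/F_{s-1})=1$, and over all $j_1,\dots,j_\ell\in J$, with repetitions allowed. For $A\subseteq U\subseteq A'$ and $j\in J$, the definition gives
$$\nu(A,U)+\nu(U,A')\le\nu(A,A'), \tag{3}$$
$$|E_j\cap(A'\setminus A)|\le\nu(A,A')\le n\dim(A'/A). \tag{4}$$

**Lemma 5.** *Let $L_j$ be a subspace containing $E_j\cap A'$, let $c_j\ge0$ and $\tau\ge0$, and put $f(U)=\sum_jc_j\dim(L_j\cap U)$. Suppose that*
$$f(U)-f(A)\le\tau\dim(U/A)\qquad\text{for all subspaces } A\subseteq U\subseteq A'. \tag{5}$$
*Then*
$$\sum_jc_j\,|E_j\cap(A'\setminus A)|\le\tau\,\nu(A,A').$$

*Proof.* We induct on $\dim(A'/A)$. The case $A=A'$ is trivial.

If $E_j$ misses $A'\setminus A$, set $c_j=0$. This preserves (5) and does not change the conclusion. For each remaining $j$, choose $e\in E_j\cap(A'\setminus A)$. Then (5) with $U=A+\mathbb Re$ gives $c_j\le\tau$.

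As a system in the remaining $c_j$, (5) has only finitely many distinct inequalities. So its nonnegative solutions form a compact polytope. The conclusion is linear in $c$, so we may assume that $c$ is a vertex.

Suppose equality holds in (5) for some $A\subsetneq U\subsetneq A'$. Then the hypothesis holds for $(A,U)$ and, by subtraction, for $(U,A')$. Apply induction to both pairs and use (3).

Otherwise, the only nontrivial constraint that can be tight, apart from the constraints $c_j\ge0$, is the one for $U=A'$. Since $c$ is a vertex, it has at most one nonzero coordinate. That coordinate is at most $\tau$, so (4) finishes the proof. ∎

The next lemma has a weaker hypothesis in two respects. It involves only invariant subspaces $U$. It also involves only $\operatorname{span}(E_i\cap U)$, which may be smaller than $\operatorname{span}(E_i)\cap U$. Both points are needed in order to use Lemma 4.

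**Lemma 6.** *Let $E_1,\dots,E_p$ be multisets of at most $n$ nonzero vectors, and define $\nu$ using the family $(gE_i)_{g\in G,\,i\le p}$. Let $t,b\ge0$. Suppose that every invariant subspace $U$ satisfies*
$$\sum_i\dim\operatorname{span}(E_i\cap U)\le t\dim U+b .$$
*Then $\sum_i|E_i|\le t\,\nu(0,V)+bn$.*

*Proof.* We show by induction on $\dim W$ that every invariant subspace $W$ satisfies
$$\sum_i|E_i\cap W|\le t\,\nu(0,W)+bn. \tag{6}$$
This is clear for $W=0$. For $W\ne0$, put $L_i=\operatorname{span}(E_i\cap W)$, and for all subspaces $U\subseteq W$ put
$$f(U)=\frac1N\sum_{g\in G}\sum_i\dim(gL_i\cap U).$$
The function $f$ is monotone and $G$-invariant. It is also supermodular:
$$f(U+U')+f(U\cap U')\ge f(U)+f(U').$$
This follows from $L\cap(U+U')\supseteq(L\cap U)+(L\cap U')$.

We construct invariant subspaces $0=W_0\subsetneq\dots\subsetneq W_r=W$. Given $W_{k-1}\ne W$, let
$$\tau_k=\max_{W_{k-1}\subsetneq U\subseteq W}\frac{f(U)-f(W_{k-1})}{\dim(U/W_{k-1})}.$$
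The maximum is over all subspaces, invariant or not. It exists because the ratio takes finitely many values.

On the subspaces between $W_{k-1}$ and $W$, the function
$$U\mapsto f(U)-f(W_{k-1})-\tau_k\dim(U/W_{k-1})$$
is nonpositive and supermodular. So its zeros are closed under sums. Let $W_k$ be its unique largest zero. Uniqueness makes $W_k$ invariant, and maximality gives $\tau_1>\tau_2>\dots>\tau_r$.

Apply Lemma 5 to the pair $(W_{k-1},W_k)$, with subspaces $gL_i$ and all weights $1/N$. Since $W_{k-1}$ and $W_k$ are invariant, we obtain
$$\sum_i|E_i\cap(W_k\setminus W_{k-1})|\le\tau_k\,\nu(W_{k-1},W_k). \tag{7}$$

If $\tau_r\le t$, add (7) for $k=r$ to the induction hypothesis for $W_{r-1}$. By (3), this gives (6).

Otherwise $\tau_k>t$ for all $k$. By (4), the right side of (7) is then at most
$$t\,\nu(W_{k-1},W_k)+n(\tau_k-t)\dim(W_k/W_{k-1}).$$
Sum over $k$, using (3) and $\tau_k\dim(W_k/W_{k-1})=f(W_k)-f(W_{k-1})$. This gives
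$$\sum_i|E_i\cap W|\le t\,\nu(0,W)+n\big(f(W)-t\dim W\big).$$
Finally $f(W)=\sum_i\dim L_i\le t\dim W+b$, so (6) holds. ∎

**Lemma 7.** *Let $Z$ be a finite set with $|Z|\ge n$, and let $\phi:Z\to V$. Suppose each $E_j$ is the multiset of differences $\phi(z)-\phi(z')$ over the edges $(z,z')$ of a matching on $Z$ with at most $n$ edges. Then*
$$\nu(0,V)\le\frac{|Z|}2\log_2(4n)-n .$$

*Proof.* Define
$$\Psi(a)=\begin{cases}\frac a2\log_2a,&1\le a\le n,\\[2pt] \frac a2\log_2(4n)-n,&a\ge n.\end{cases}$$
The second formula is the line meeting the graph of $\frac a2\log_2a$ at $a=n$ and $a=2n$. Hence $\Psi$ is convex and nonnegative, and $\Psi(a)\ge\frac a2\log_2a$ for $a\le2n$.

It follows that $\Psi(2a)-2\Psi(a)\ge a$ for $a\le n$. For $a\ge n$ this difference equals $n$. For $b\ge a$, convexity gives $\Psi(a+b)-\Psi(b)\ge\Psi(2a)-\Psi(a)$. Therefore
$$\Psi(a+b)\ge\Psi(a)+\Psi(b)+\min(a,b,n). \tag{8}$$

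Fix a complete flag $(F_s)$ of $V$ and indices $j_s$. Partition $Z$ into *$s$-classes* according to the value of $\phi$ modulo $F_s$. Let $P_s$ be the sum of $\Psi(|X|)$ over all $s$-classes $X$.

An edge whose difference lies in $F_s\setminus F_{s-1}$ joins two different $(s-1)$-classes inside one $s$-class. Consider an $s$-class made up of $(s-1)$-classes of sizes $b_1\ge\dots\ge b_r$. Every such edge in it has an endpoint outside the first of these classes. So the number of such edges in the matching $j_s$ is at most
$$\min(n,b_2+\dots+b_r)\le\sum_{k\ge2}\min(n,b_k)\le\Psi\Big(\sum_kb_k\Big)-\sum_k\Psi(b_k).$$
The last step applies (8) repeatedly.

Summing over the $s$-classes gives $|E_{j_s}\cap(F_s\setminus F_{s-1})|\le P_s-P_{s-1}$. The sum over $s$ is at most $P_d=\Psi(|Z|)$. ∎

## 4. Proof of Theorem 1

Let $p\ge t\Lambda_n+B(t)$ be a positive integer, and let $\mathbf w$ be as in Lemma 4. Suppose that all $|S_i|\ge n$, that $y\notin Gx$, and that $\Phi_{\mathbf w,S}(x)=\Phi_{\mathbf w,S}(y)$.

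Let $Z$ consist of two disjoint copies of $G$. Put $\phi(g)=gx$ on the first copy and $\phi(h)=hy$ on the second. For each $i$, sort both copies by $\langle w_i,\phi(\cdot)\rangle$, breaking ties arbitrarily. Choose $n$ positions in $S_i$ and match the two elements in each of them.

This matching gives a multiset $E_i$ of $n$ vectors $gx-hy$, all nonzero and orthogonal to $w_i$. Left multiplication by a group element permutes $Z$, so each translate $gE_i$ also comes from a matching. By Lemma 7,
$$\nu(0,V)\le N\log_2(4n)-n=n\Lambda_n .$$

Put $Q=td+B(t)$. Lemma 4 with $U=V$ and $L_i=\operatorname{span}E_i$ shows that $Q\ge2$. Let $\theta=1-1/Q$. Every invariant subspace $U$ satisfies
$$\sum_i\dim\operatorname{span}(E_i\cap U)\le\theta\big(t\dim U+B(t)\big).$$
This is trivial if the left side is zero. Otherwise it follows from Lemma 4, because $t\dim U+B(t)\le Q$.

Lemma 6, with parameters $\theta t$ and $\theta B(t)$, now gives
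$$pn\le\theta n\big(t\Lambda_n+B(t)\big)\le\theta pn .$$
This contradicts $\theta<1$. ∎

## 5. Proof of Theorem 2

The upper bound is part 1 of the Corollary. Put $M=mN/n$. We must show that $p=r(2M-1)$ windows do not suffice.

As a representation of $G_r$, the space $V$ is $\mathbb R[G_r]^M$. Consider the characters $k\mapsto \mathrm i^{k_j}$ of $G_r$, where $\mathrm i=\sqrt{-1}$. Evaluating at a vector with two coordinates equal to 1 and the rest 0 shows that they are nonreal. Evaluating at a vector with one coordinate equal to 2 and the rest 0 shows that no two are equal or conjugate. So $V$ contains the real $G_r$-representation $(\mathbb C^M)^r$, with action
$$k\cdot x=(\mathrm i^{k_1}x_1,\dots,\mathrm i^{k_r}x_r).$$
The same formula defines an action of all of $(\mathbb Z/4)^r$ on this subspace.

Take any $p$ windows and divide them into $r$ blocks of size $2M-1$. In the $j$-th summand $\mathbb C^M$, choose $x_j\ne0$ such that
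$$\langle w,x_j\rangle=\langle w,\mathrm ix_j\rangle\qquad\text{for every $w$ in block } j.$$
This is possible because there are $2M-1$ real linear equations in $2M$ real unknowns.

Let $x=(x_1,\dots,x_r)$ and $y=(\mathrm ix_1,x_2,\dots,x_r)$. Then $G_rx$ consists of the vectors $k\cdot x$ with $\sum k_j$ even, and $G_ry$ of those with $\sum k_j$ odd. These sets are disjoint, because every $x_j\neq0$.

For $w$ in block $j$, apply the permutation $0\leftrightarrow1$, $2\leftrightarrow3$ to the coordinate $k_j$. This reverses the parity of $k$ and preserves $\langle w,k\cdot x\rangle$. So $x$ and $y$ have the same sorted $G_r$-coorbit for every window. This proves the case $G=G_r$, for arbitrary windows.

For general $G$, let $z$ be the indicator function of $G_r$ in the first copy of $\mathbb R[G]$. Its stabilizer is $G_r$. For generic $w_i$, the function $g\mapsto\langle w_i,gz\rangle$ attains its maximum on a single coset of $G_r$. Replacing $w_i$ by a translate does not change sorted coorbits, so we may assume this coset is $G_r$.

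Construct $x,y$ as above for these windows. For large $\lambda$, the top $n$ entries of each coorbit of $x+\lambda z$ and of $y+\lambda z$ come from $G_r$. So these entries agree.

Finally, suppose $g(x+\lambda z)=y+\lambda z$. Projecting onto the $G$-invariant subspace $V^{G_r}$ gives $gz=z$. Then $g\in G_r$ and $gx=y$, which is impossible. So the two orbits are distinct. ∎

## 6. One entry per coorbit

### Collisions that survive perturbation

Let $y\notin Gx$ and $k\in G$. Call $w$ a *$k$-crossing of $(x,y)$ at position $j$* if:

* $w\perp x-ky$;
* $\langle w,x\rangle$ is the $j$-th largest entry of the coorbit of $x$, and occurs in it only once;
* $\langle w,ky\rangle$ is the $j$-th largest entry of the coorbit of $y$, and occurs in it only once.

The last two conditions are open in $(w,x,y)$. So the $k$-crossings at position $j$ form a relatively open subset of the hyperplane $(x-ky)^\perp$, and their existence is an open condition on $(x,y)$.

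**Lemma 8.** *Let $I\in K\subseteq G$, and suppose that $|K|\ge3$ or $V^K\ne0$. Suppose some pair $(x,y)$ has a $k$-crossing at a position $j_k$ for every $k\in K$. Put $p=2d-\dim V^K-1$. Then there are singletons $S_1,\dots,S_p$, each of the form $\{j_k\}$, such that $\Phi_{\mathbf w,S}$ fails to separate orbits for all $\mathbf w$ in a nonempty open subset of $V^p$.*

*Proof.* Put $z=x-y$. When $I-k$ is invertible, put $b_k=y+(I-k)^{-1}z$. After a small perturbation of $(x,y)$ we may assume:

1. $z\notin\operatorname{im}(I-k)$ whenever $I-k$ is singular;
2. each $b_k$ has trivial stabilizer;
3. $b_k$ and $b_l$ are linearly independent for $k\ne l$.

Each condition holds for generic $(y,z)$. To see that the third can be met, choose $z$ with $b_k-b_l\ne0$, and then choose $y$ so that $b_k$ is not a multiple of this difference.

Consider the functionals $(\xi,\eta)\mapsto\langle w,\xi-k\eta\rangle$ on $V^2$, where $k\in K$ and $w$ ranges over the $k$-crossings at position $j_k$. A pair $(\xi,\eta)$ lies in their common kernel exactly when there are scalars $\lambda_k$ with
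$$\xi-k\eta=\lambda_k(x-ky)\qquad(k\in K).$$
Subtract a multiple of $(x,y)$ so that $\lambda_I=0$. Then $\xi=\eta$ and
$$(I-k)\eta=\lambda_k\big(z+(I-k)y\big)\qquad(k\in K).$$

Suppose some $\lambda_k\ne0$. By condition 1, $I-k$ is invertible, and $\eta=\lambda_kb_k$. In particular $V^K=0$, so there is $l\in K\setminus\{I,k\}$. If $\lambda_l=0$, then $l$ fixes $b_k$, contrary to condition 2. If $\lambda_l\ne0$, then $\eta=\lambda_lb_l$, contrary to condition 3.

So all $\lambda_k$ vanish, and the common kernel is $\mathbb R(x,y)\oplus\{(\eta,\eta):\eta\in V^K\}$. It has codimension $p$. We can therefore choose crossings $w_1,\dots,w_p$ whose functionals are linearly independent. Let $S_i$ consist of the position of $w_i$.

Under a small perturbation of these windows, the $p$ functionals remain independent. So their common kernel contains a pair close to $(x,y)$. This pair still lies in two distinct orbits, and the perturbed windows are crossings for it at the same positions. Hence it is not separated. ∎

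To produce crossings, fix $x\neq0$ with trivial stabilizer. Put
$$\Pi_k=(x-kx)^\perp\quad(k\ne I),\qquad \Delta=\{w:\langle w,x\rangle\ge\langle w,gx\rangle\text{ for all }g\in G\}.$$
We also regard a vector $v$ as the linear functional $\langle\cdot,v\rangle$.

**Lemma 9.** *Let $v\ne0$ not be a multiple of any $x-gx$, and put $y=x+\varepsilon v$.*

1. *For small $\varepsilon>0$ there is an $I$-crossing. It can be taken at position 1 if $v$ takes both signs on $\Delta$.*
2. *Suppose $w_0\in\Pi_k$ and $\langle w_0,v\rangle<0<\langle w_0,kv\rangle$. Then for small $\varepsilon>0$ there is a $k$-crossing. It can be taken at position 1 if $x$ and $kx$ are exactly the maximizers of $w_0$ on $Gx$.*

*Proof.* For small $\varepsilon>0$ we have $y\notin Gx$.

For part 1, choose $w\perp v$ with $\langle w,x-gx\rangle\ne0$ for all $g\ne I$. This is an $I$-crossing for small $\varepsilon$. The convex cone $\Delta$ has $x$ in its interior. So if $v$ takes both signs on $\Delta$, we can choose $w$ in the interior of $\Delta$, which gives position 1.

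For part 2, note that a sphere has no three collinear points. After perturbing $w_0$ within $\Pi_k$, we may therefore assume that $\langle w_0,gx\rangle=\langle w_0,x\rangle$ only for $g\in\{I,k\}$. Let these two entries occupy positions $j$ and $j+1$.

Let $w$ be the orthogonal projection of $w_0$ onto $(x-ky)^\perp$. Then $w\to w_0$ as $\varepsilon\to0$. So for small $\varepsilon$, the elements $I$ and $k$ still occupy these two positions in both coorbits. Moreover,
$$\langle w,y\rangle<\langle w,x\rangle=\langle w,ky\rangle,\qquad \langle w,kx\rangle<\langle w,ky\rangle=\langle w,x\rangle .$$
Thus $w$ is a $k$-crossing at position $j$. Under the extra hypothesis, $j=1$. ∎

We need one more observation.

**(∗)** *Let $d\ge3$ and let $(x,v)$ be generic. Let $k\in G\setminus\{I\}$ not be a reflection. If $v$ takes both signs on a relatively open convex set $O\subseteq\Pi_k$, then $\langle w,v\rangle\langle w,kv\rangle<0$ for some $w\in O$.*

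This is clear for $k=-I$. Otherwise $v$, $kv$ and $x-kx$ are linearly independent for generic $(x,v)$. Indeed, $\operatorname{im}(I-k)$ has dimension at least 2. Choose $v$ that is not an eigenvector of $k$, and choose it outside this image if the dimension is exactly 2. Then the image is not contained in $\operatorname{span}(v,kv)$, so a suitable $x$ exists.

Hence $v$ and $kv$ are independent functionals on $\Pi_k$. So $O$ has a point where $v$ vanishes and $kv$ does not. A small move from that point proves (∗).

### Proof of Theorem 3(a)

The bound $p_1\le2d-d_G$ is Theorem 1 with $t=0$.

Let $K$ be the set of all elements of $G$ that are not reflections, including $I$. We claim that some pair has a $k$-crossing for every $k\in K$.

For $d\ge3$, apply (∗) with $O=\Pi_k$, replace $w$ by $-w$ if necessary, and use Lemma 9. For $d=2$, let $J$ be a quarter turn, and take $v=Jx$ and $w_0=-J(x-kx)$. Each $k\in K\setminus\{I\}$ is a rotation, so
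$$\langle w_0,v\rangle=-\langle x-kx,x\rangle<0<-\langle x-kx,kx\rangle=\langle w_0,kv\rangle .$$
Also $v$ is not a multiple of $x-gx$, because $\langle x-gx,x\rangle>0$ for $g\neq I$. So Lemma 9 applies again, and the claim holds.

Lemma 8 now gives $p_1\ge2d-d_G$, except possibly in two situations.

*First, suppose $V^K\ne V^G$.* Take $u\in V^K$ and a reflection $s\in G$ with $su\ne u$. For $g\in G\cap SO(V)\subseteq K$, we have $sgu=su\ne u$. So $sg\notin K$, and $sg$ is a reflection. Only one reflection sends $u$ to $su$, so $g=I$. Hence $G=\{I,s\}$.

*Second, suppose $V^K=0$ and $|K|\le2$.* Then $K=\{I,k\}$, where $k=k^{-1}$ has no nonzero fixed vector. So $k=-I$. If $G$ also contains a reflection $s$, then $-s$ is a reflection too. This forces $d=2$ and $G=\{\pm I,\pm s\}$.

It remains to compute $p_1$ for the three exceptional families.

* If $G=\{\pm I\}$, the entries are $\pm|\langle w,x\rangle|$. By the real phase retrieval theorem [2], $2d-1$ generic windows separate orbits and no $2d-2$ windows do.
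* If $G=\{I,s\}$, choose coordinates in which $s$ negates $x_d$. Each entry is $\sum_{j<d}w_jx_j\pm|w_d||x_d|$, with the sign determined by the position. This is linear in $(x_1,\dots,x_{d-1},|x_d|)$. So $p_1=d=2d-d_G-1$.
* If $d=2$ and $G=\{\pm I,\pm s\}$, choose coordinates in which $s$ is diagonal. Orbits correspond to points $X=(|x_1|,|x_2|)$ of the closed quadrant. Up to a known sign, each entry is $\big||w_1|X_1\pm|w_2|X_2\big|$. By [2], three generic windows determine $X$. For two generic windows, use position 2 in both. This gives the absolute values of two independent linear forms, and the first form vanishes at an interior point of the quadrant. Near that point, reversing the first form while fixing the second gives a collision. So $p_1=3$. ∎

### Proof of Theorem 3(b)

We use two standard facts about reflection groups [11, Chapter 1].

First, $R$ acts simply transitively on its chambers. Since $G$ permutes these chambers, $G=RH$ and $R\cap H=\{I\}$. In particular, $H$ contains no reflection.

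Second, $\langle w,gx\rangle\le\langle w,x\rangle$ for $w,x\in\overline C$ and $g\in R$. The inequality is strict if $w,x\in C$ and $g\ne I$.

**Upper bound.** By these facts, the max filters of $G$ and $H$ agree when both the window and the signal lie in $\overline C$. Every vector can be moved into $\overline C$ by one of the finitely many elements of $R$. So (1), applied to $H$, gives $p_{\max}\le2d-\dim V^H$.

**Special cases.** If $H=\{I\}$, max filters are linear on $C$, so at least $d$ are needed. For $G=\{\pm I\}$, use [2] as above. For a nontrivial planar rotation group, three generic max filters separate orbits and two never do [3, Propositions 4.2 and 4.3]. Every other finite subgroup of $O(2)$ has $H=\{I\}$.

**Lower bound.** We may now assume that $d\ge3$, $H\ne\{I\}$ and $G\ne\{\pm I\}$. Fix a generic $x\in C$. Let $T$ be the set of $k\in H$ such that $[x,kx]$ is an edge of the polytope $\operatorname{conv}(Hx)$. Then $T=T^{-1}$. Also $T$ generates $H$, because the graph of a polytope is connected.

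For $k\in T$ put
$$O_k=\{w\in C\cap\Pi_k:\ \langle w,x\rangle>\langle w,hx\rangle\text{ for all }h\in H\setminus\{I,k\}\}.$$
This set is convex and relatively open in $\Pi_k$. It is nonempty: take a functional exposing the edge, and add a large multiple of $\sum_{h\in H}hx\in C\cap V^H$. For $w\in O_k$, the maximizers of $w$ on all of $Gx$ are exactly $x$ and $kx$. Also $k^{-1}O_k=O_{k^{-1}}$.

Suppose $v$ is as in Lemma 9 and $\langle w,v\rangle\langle w,kv\rangle<0$ for some $w\in O_k$. Then $v$ has opposite signs at the points $w$ and $k^{-1}w$ of $\Delta$. So Lemma 9 gives the following crossings at position 1:

* an $I$-crossing;
* a $k$-crossing if $\langle w,v\rangle<0$, by taking $w_0=w$;
* a $k^{-1}$-crossing if $\langle w,v\rangle>0$, by taking $w_0=k^{-1}w$.

*Case 1: $V^H\ne0$, or $T$ is not of the form $\{k,k^{-1}\}$.* Choose a minimal list $k_1,\dots,k_r\in T$ with common fixed space $V^H$. The fixed space of $k_1$ has codimension at least 2, and each further element lowers the dimension. So $r\le d-1$. If $r=1$ and $V^H=0$, append some $k_2\in T\setminus\{k_1^{\pm1}\}$ and set $r=2$. We still have $r\le d-1$, and $k_a\ne k_b^{\pm1}$ for $a\neq b$.

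Pick $w_a\in O_{k_a}$ for each $a$. Choose $v\ne0$ orthogonal to all the $w_a$ and not a multiple of any $x-k_ax$. For $r=1$ this is possible because $d\ge3$. For $r\ge2$ the second condition is automatic, because $\langle w_b,x-k_ax\rangle>0$ for $b\ne a$.

Then $v$ takes both signs on every $O_{k_a}$, and this persists when $v$ is perturbed to be generic. By (∗) and the list above, we get crossings at position 1 for a set $K$ consisting of $I$ and one of $k_a^{\pm1}$ for each $a$. Here $V^K=V^H$, and $|K|\ge3$ if $V^H=0$. Lemma 8 gives $p_{\max}\ge2d-\dim V^H$.

*Case 2: $V^H=0$ and $T=\{k,k^{-1}\}$.* Now $0=\sum_{h\in H}hx\in C$, so $C=V$ and $G=H=\langle k\rangle$. The element $k$ fixes no nonzero vector. Since $G\ne\{\pm I\}$, we have $k\ne k^{-1}$.

Every vertex of $\operatorname{conv}(Gx)$ has degree two, so this polytope is a polygon. Its vertices sum to $0$, so it spans an invariant plane. Choose $w\in O_k$ in this plane, and choose $v\ne0$ orthogonal to the plane. The vectors $w_\pm=w\pm(v-kv)$ lie in $O_k$, and
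$$\langle w_\pm,v\rangle=\pm c,\qquad\langle w_\pm,kv\rangle=\mp c,\qquad\text{where } c=\|v\|^2-\langle v,kv\rangle>0 .$$
So there are crossings at position 1 for all of $K=\{I,k,k^{-1}\}$. Lemma 8 gives $p_{\max}\ge2d$. ∎
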